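\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\EE}{\mathbb{E}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}

\title{Quasihomomorphisms into Hamming metrics via three signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $f:\ZZ\to\QQ^n$ is a map for which $f(x+y)$ and $f(x)+f(y)$
never differ in more than $c$ coordinates. Draisma, Eggermont, Seynnaeve,
Tairi and Ventura proved that $f(x)$ and $x\cdot f(1)$ then differ in at
most $28c$ coordinates. We derive this theorem, with the constant $25c$,
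by averaging one inequality about the signs of three rational numbers.
A separate short argument gives the constant $6c$, with any abelian group
in place of $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

A map $f$ from a group to a group with a metric is called a
quasihomomorphism when the distance from $f(xy)$ to $f(x)f(y)$ is bounded.
Ulam's stability problem \cite[Chapter 6]{Ulam} asks when such a map stays
within bounded distance of a homomorphism. For the rank metric on
matrices, Kazhdan and Ziegler \cite{KZ} asked for a bound that does not
involve the size of the matrices.

\begin{question}\label{q:KZ}
Suppose that $f:\ZZ\to\CC^{n\times n}$ satisfies
$\rk(f(x+y)-f(x)-f(y))\leq c$ for all $x,y\in\ZZ$. Is there a matrix $g$
for which $\rk(f(x)-x\cdot g)$ is bounded in terms of $c$ alone?
\end{question}

Draisma, Eggermont, Seynnaeve, Tairi and Ventura \cite{DESTV} showed that
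the answer is yes for diagonal matrices, and Seynnaeve, Tairi and Vargas
\cite{STV} did so for symmetric matrices when $c=1$. The purpose of this
note is to give a simpler proof in the diagonal case, where the rank just
counts nonzero entries.

\begin{definition}
Let $Q$ be an abelian group. We write $w_H(v)$ for the \emph{Hamming
weight} of $v\in Q^n$, that is, the number of indices $i$ with
$v_i\neq0$. A \emph{$c$-quasihomomorphism} is a map $f:\ZZ\to Q^n$ with
\begin{equation}\label{eq:quasi}
  \forall x,y\in\ZZ:\qquad w_H(f(x+y)-f(x)-f(y))\leq c.
\end{equation}
\end{definition}

The following is \cite[Theorem 1.6]{DESTV}, where the constant is $28c$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $c,n\in\NN$. Every $c$-quasihomomorphism $f:\ZZ\to\QQ^n$ satisfies
\[
  \forall a\in\ZZ:\qquad w_H(f(a)-a\cdot f(1))\leq 25c.
\]
\end{theorem}

From \cite{DESTV} we keep the idea of arranging that $f(a)=0$, passing to
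$\ZZ/a\ZZ$, and using the order on $\QQ$ in each coordinate. The proof
there continues with a count over level sets, which gives a quadratic
lower bound on the number of failures of additivity. That count is then
redone with an exceptional set, to allow for nonperiodicity, and combined
with a bound on the number of zeros. Finally, the coordinates are sorted
into three classes by two thresholds, which are optimized numerically.

We look instead at the symmetric expression $f(x)+f(y)+f(z)$, where
$x+y+z\equiv0\pmod a$. Only the signs of its three terms matter, and the
resulting estimate is \emph{linear}. It can therefore be summed over the
coordinates as it stands, and none of the steps just listed is needed.

\begin{remark}
The estimate comes from averaging $rs+st+tr$ for three signs $r,s,t$. For
signs $\pm1$ this is a classical way of counting monochromatic triples:
compare the counts of Goodman \cite{Goodman} for triangles and of Cameron,
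Cilleruelo and Serra \cite{CCS} for equations in groups, and Kalai's
treatment of the Condorcet paradox \cite{Kalai}. Here we also allow the
sign $0$, and this is what lets the expression control Hamming weights.
\end{remark}

At the price of a counting argument and a limit, one can do without the
order on $\QQ$ and also lower the constant. We record this as a
complement; the proof of the Main Theorem does not use it.

\begin{theorem}\label{thm:six}
Theorem~\ref{thm:main} remains true with $6c$ in place of $25c$ and with
any abelian group $Q$ in place of $\QQ$.
\end{theorem}

\begin{remark}
For fields of characteristic $p>0$, the bound in
\cite[Remark 1.11]{DESTV} is $2(p-1)c$; Theorem~\ref{thm:six} removes the
dependence on $p$. Placing $c$ copies of \cite[Example 1.9]{DESTV} side by
side shows that $6c$ cannot be replaced by anything below $3c$.
\end{remark}

The proof of Theorem~\ref{thm:six} adapts the majority argument for the
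linearity test of Blum, Luby and Rubinfeld \cite{BLR}; see also Ben-Or,
Coppersmith, Luby and Rubinfeld \cite{BCLR}. For related stability results
on maps into products of groups, when the domain carries an invariant
probability measure, see Farah \cite{Farah} and Kanovei and Reeken
\cite{KR}. For maps from amenable groups into symmetric groups, see Becker
and Chapman \cite{BC}.

Section~\ref{sec:signs} contains the inequality on signs, and
Section~\ref{sec:proof} deduces the Main Theorem from it.
Theorem~\ref{thm:six} is proved in Section~\ref{sec:six}. No proof relies
on a result from the literature.

\section{Sparse sums have sparse terms}\label{sec:signs}

Consider a map from a finite abelian group to $\QQ^n$. We show that if its
values on zero-sum triples add up to vectors of small weight, then the
values themselves have small weight on average.

\begin{prop}\label{prop:signs}
Let $A$ be a finite abelian group and $F:A\to\QQ^n$ any map. Choose
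$(x,y,z)$ uniformly at random among the triples in $A^3$ with $x+y+z=0$.
Then
\[
  \EE w_H(F(x))\leq 4\EE w_H(F(x)+F(y)+F(z)).
\]
\end{prop}

\begin{proof}
Both sides are sums over the coordinates, so we may take $n=1$. Let
$r,s,t\in\{-1,0,1\}$ be the signs of $F(x),F(y),F(z)$. Then
\begin{equation}\label{eq:signs}
  |r|+rs+st+tr\leq 4\,w_H(F(x)+F(y)+F(z)).
\end{equation}
Indeed, if $F(x)+F(y)+F(z)\neq0$, then the right-hand side is $4$.
Otherwise, either $r=s=t=0$, or two of the signs are $1$ and $-1$, in
which case $rs+st+tr=-1$ whatever the third sign is.

Any two of $x,y,z$ are independent and uniform in $A$, so each of
$rs,st,tr$ has expectation $(\EE r)^2\geq0$. Since $|r|=w_H(F(x))$, taking
expectations in \eqref{eq:signs} gives the result.
\end{proof}

\begin{remark}
The example in \cite[Remark 2.2]{DESTV} shows that the factor $4$ is best
possible. If $F$ sends each class in $\ZZ/(2k+1)\ZZ$ to its representative
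in $\{-k,\ldots,k\}$, then the two expectations are $2k/(2k+1)$ and
$k(k+1)/(2k+1)^2$, and their ratio tends to $4$.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $x=y=0$ in \eqref{eq:quasi} gives $w_H(f(0))\leq c$, which settles
the case $a=0$. Let $a\neq0$. Subtracting the homomorphism
$x\mapsto\frac{x}{a}f(a)$ from $f$ affects neither \eqref{eq:quasi} nor
$f(a)-a\cdot f(1)$. So we may assume that $f(a)=0$, and we have to show
that $w_H(f(1))\leq25c$.

Represent $\ZZ/a\ZZ$ by the set $I$ of integers between $0$ and $a$, with
$0$ included and $a$ excluded. If $x,y,z\in I$ have sum zero modulo $a$,
then $x+y+z\in\{0,a,2a\}$. At each of these three points $f$ has weight at
most $c$; for the last one, note that $f(2a)=f(2a)-f(a)-f(a)$. Using
\eqref{eq:quasi} twice, we get
\[
  w_H(f(x)+f(y)+f(z))\leq 2c+w_H(f(x+y+z))\leq3c.
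\]
By Proposition~\ref{prop:signs}, applied to the restriction of $f$ to $I$,
the average of $w_H(f(x))$ over $I$ is at most $12c$.

Again by \eqref{eq:quasi}, every integer $u$ satisfies
\[
  w_H(f(1))\leq c+w_H(f(u))+w_H(f(u+1)).
\]
Average this over the $|I|$ pairs $\{u,u+1\}$ contained in $I\cup\{a\}$.
Each point lies in at most two of these pairs, and $f(a)=0$, so
$w_H(f(1))\leq c+2\cdot12c=25c$.
\end{proof}

\section{A smaller constant for all abelian groups}\label{sec:six}

In this section we replace signs by a dichotomy: a shift changes a nearly
additive function either at few points or at nearly all points.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
After subtracting $x\mapsto x\cdot f(1)$, we may assume that $f(1)=0$. Fix
$a\in\ZZ$ and an integer $N\geq1$, and put $[N]:=\{1,\ldots,N\}$ and
$J:=\{1-|a|,\ldots,N+|a|\}$. For a component $g:\ZZ\to Q$ of $f$ and for
integers $x$ with $|x|\leq|a|$, define
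\begin{align*}
  P&:=\{(u,v)\in J\times[N]\mid g(u+v)\neq g(u)+g(v)\},\\
  P_1&:=\{u\in J\mid g(u+1)\neq g(u)\},\\
  S_x&:=\{y\in[N]\mid g(x+y)\neq g(y)\}.
\end{align*}
We claim that
\begin{equation}\label{eq:shift}
  |S_a|\leq|P_1|+4|P|/N.
\end{equation}

If $y\in S_x$ and $z\in[N]\setminus S_x$, then $g(x+y)+g(z)$ and
$g(x+z)+g(y)$ are distinct, so they cannot both equal $g(x+y+z)$. Hence
$(x+y,z)$ or $(x+z,y)$ lies in $P$. For fixed $x$, this element of $P$
determines $\{y,z\}$, and so $|S_x|(N-|S_x|)\leq|P|$. One of the two
factors is at least $N/2$. With $d:=2|P|/N$, we therefore have
\[
  |S_x|\leq d\qquad\text{or}\qquad|S_x|\geq N-d.
\]
Now let $x$ move from $0$ to $a$ in unit steps. Initially $|S_x|=0$, and
each step changes $|S_x|$ by at most $|P_1|$, because any $y$ lying in
exactly one of $S_x,S_{x+1}$ has $x+y\in P_1$. If $|P_1|<N-2d$, then no
step can cross the gap from $d$ to $N-d$, so $|S_a|\leq d$. Otherwise
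$|S_a|\leq N\leq|P_1|+2d$. This proves \eqref{eq:shift}.

Finally, sum \eqref{eq:shift} over the components of $f$. By
\eqref{eq:quasi}, the numbers $|P_1|$ add up to at most $c|J|$ and the
numbers $|P|$ to at most $cN|J|$, and moreover
$w_H(f(a))-c\leq w_H(f(a+y)-f(y))$ for every $y$. Thus
\[
  N\bigl(w_H(f(a))-c\bigr)\leq\sum_{y=1}^N w_H(f(a+y)-f(y))
  \leq5c|J|=5c(N+2|a|).
\]
Dividing by $N$ and letting $N\to\infty$ gives $w_H(f(a))\leq6c$.
\end{proof}

\begin{thebibliography}{DESTV24}

\bibitem[BC20]{BC}
O.~Becker and M.~Chapman.
\newblock Stability of approximate group actions: uniform and
  probabilistic.
\newblock arXiv:2005.06652, 2020.

\bibitem[BCLR08]{BCLR}
M.~Ben-Or, D.~Coppersmith, M.~Luby, and R.~Rubinfeld.
\newblock Non-abelian homomorphism testing, and distributions close to
  their self-convolutions.
\newblock {\em Random Structures Algorithms}, 32(1):49--70, 2008.

\bibitem[BLR93]{BLR}
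M.~Blum, M.~Luby, and R.~Rubinfeld.
\newblock Self-testing/correcting with applications to numerical problems.
\newblock {\em J. Comput. System Sci.}, 47(3):549--595, 1993.

\bibitem[CCS07]{CCS}
P.~Cameron, J.~Cilleruelo, and O.~Serra.
\newblock On monochromatic solutions of equations in groups.
\newblock {\em Rev. Mat. Iberoam.}, 23(1):385--395, 2007.

\bibitem[DESTV24]{DESTV}
J.~Draisma, R.~H. Eggermont, T.~Seynnaeve, N.~Tairi, and E.~Ventura.
\newblock Quasihomomorphisms from the integers into Hamming metrics.
\newblock {\em Algebr. Comb.}, 7(3):843--851, 2024.
\newblock Statement numbers refer to arXiv:2204.08392.

\bibitem[Far00]{Farah}
I.~Farah.
\newblock Approximate homomorphisms II: group homomorphisms.
\newblock {\em Combinatorica}, 20:47--60, 2000.

\bibitem[Goo59]{Goodman}
A.~W. Goodman.
\newblock On sets of acquaintances and strangers at any party.
\newblock {\em Amer. Math. Monthly}, 66:778--783, 1959.

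\bibitem[Kal02]{Kalai}
G.~Kalai.
\newblock A Fourier-theoretic perspective on the Condorcet paradox and
  Arrow's theorem.
\newblock {\em Adv. in Appl. Math.}, 29(3):412--426, 2002.

\bibitem[KR00]{KR}
V.~Kanovei and M.~Reeken.
\newblock On Ulam's problem of stability of non-exact homomorphisms.
\newblock {\em Trudy Mat. Inst. Steklova}, 231:249--283, 2000.

\bibitem[KZ18]{KZ}
D.~Kazhdan and T.~Ziegler.
\newblock Approximate cohomology.
\newblock {\em Selecta Math. (N.S.)}, 24(1):499--509, 2018.

\bibitem[STV23]{STV}
T.~Seynnaeve, N.~Tairi, and A.~Vargas.
\newblock One-quasihomomorphisms from the integers into symmetric
  matrices.
\newblock arXiv:2302.01611, 2023.

\bibitem[Ula60]{Ulam}
S.~M. Ulam.
\newblock {\em A collection of mathematical problems}.
\newblock Interscience Publishers, New York--London, 1960.

\end{thebibliography}

\end{document}
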